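\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\Zc}{Z^{\rm cub}}
\newcommand{\Za}{Z^{\rm all}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GUE}{GUE}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Four-coloured maps of arbitrary genus and Hirota equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The partition function of the $q$-state Potts model on random surfaces is a sum over the maps of all genera and over the colourings of their vertices with $q$ colours. For $q\leq 4$ we prove that it satisfies an explicit Hirota quadratic equation, in each of three cases: triangulations, cubic maps, and all maps. We transfer to matrix integrals the method by which Milanov obtained Hirota equations from the mirror model of $\C P^1$.

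It follows that coloured maps of given size and genus can be counted in polynomial time. This carries the four-colour case of Tutte's enumeration of planar triangulations to every genus. It also extends to three and four states the algorithm of Bousquet-M\'elou, Carrance and Louf for the Ising model.
\end{abstract}

\maketitle

\section{Introduction}

Let $\m$ be a \emph{map}: a connected graph with at least one edge, loops and multiple edges allowed, embedded in a closed oriented surface so that all faces are discs. Maps are taken up to orientation preserving homeomorphism, and $e(\m)$, $f(\m)$ are the numbers of edges and faces. A \emph{colouring} $\sigma$ gives each vertex one of the colours $1,2,3,4$. Write $v_l(\sigma)$ for the number of vertices of colour $l$, and $b(\sigma)$ for the number of edges whose ends have the same colour. The \emph{Potts polynomial} of $\m$ is
\[
\chi_\m(N,\nu)=\sum_\sigma \nu^{b(\sigma)}N_1^{v_1(\sigma)}\cdots N_4^{v_4(\sigma)},
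\qquad N=(N_1,\dots,N_4).
\]
At $\nu=0$ it counts proper colourings, and at $N_4=0$ it counts colourings with three colours. The \emph{partition function of triangulations} is
\[
Z(N)=\exp\Big(\sum_{\m}\frac{t^{f(\m)/2}}{|\Aut\m|}\,\chi_\m(N,\nu)\Big)
\ \in\ \mathbb Q[N,\nu][[t]],
\]
where $\m$ runs over the maps, of any genus, whose faces all have degree $3$. A triangulation with $2n$ faces and $v$ vertices has genus $(n+2-v)/2$, so the degree in $N$ records the genus in $\log Z$. To count \emph{rooted} maps, which have a marked oriented edge, multiply by $2e(\m)$.

In genus $0$, coloured triangulations were counted by Tutte \cite{T} for $\nu=0$ and by Bernardi and Bousquet-M\'elou \cite{BBM} for all $\nu$. The problem considered here is to find a closed equation that holds in all genera at once and computes the coefficients in polynomial time. We solve it for at most four colours. We prove nothing for five or more.

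Let $e_1,\dots,e_4$ be the standard basis of $\Z^4$. Put $e_{12}=e_1+e_2$, $e_{123}=e_{12}+e_3$, $e_{124}=e_{12}+e_4$ and $\one=(1,1,1,1)$. For integers $u,v$ with $u+v\in\{0,1\}$ define
\[
h_c(n;u,v)=\prod_{i=1}^{\max(u,v)}\ \prod_{j=1}^{-\min(u,v)}c\,(n+i-j),
\]
an empty product being $1$. Set
\[
Z^\bullet(N)=t\nu\Big(\big(\textstyle\sum_lN_l\big)^2+(\nu-1)\sum_lN_l^2
+6t\,\partial_t+2\nu(\nu-1)\,\partial_\nu\Big)Z(N).
\]
For $u\in\Z^4$ put $\bar u=e_{12}-u$, $H_u=\prod_{l}h_{\nu-1}(N_l;u_l,\bar u_l)$, and
\begin{align*}
[u]&=H_u\,Z(N+u)\,Z(N+\bar u),\\
[u]'&=H_u\,\big(Z^\bullet(N+u)\,Z(N+\bar u)-Z(N+u)\,Z^\bullet(N+\bar u)\big).
\end{align*}

For three colours, that is for $N_4=0$, our equation will be
\[
[e_{12}]-[e_{12}]'=[e_1]-t\,[e_{123}].
\]
With a fourth colour, all translates of these terms by multiples of $\one$ take part.

\begin{theorem}\label{t1}
The partition function of triangulations satisfies the Hirota quadratic equation
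\begin{multline}\label{tri}
\sum_{k\in\Z}t^{4k^2+2k}\Big((4k+1)\,[e_{12}+k\one]-[e_{12}+k\one]'\Big)\\
=\sum_{k\in\Z}t^{4k^2}\,[e_1+k\one]-\sum_{k\in\Z}t^{(2k+1)^2}\,[e_{123}+k\one].
\end{multline}
\end{theorem}

For proper colourings $Z^\bullet=0$, and \eqref{tri} contains no derivatives. It begins
\begin{multline*}
Z(N+e_{12})Z(N)-Z(N+e_1)Z(N+e_2)
=t\sum_{l=3,4}N_l\,Z(N+e_{12}+e_l)Z(N-e_l)\\
+3t^2N_3N_4\,Z(N+\one)Z(N-e_3-e_4)+O(t^4).
\end{multline*}
In monomial symmetric functions of $N$ it gives
\[
\log Z=t\,m_{111}+t^2\big(\tfrac12m_{211}+8m_{1111}\big)
+t^3\big(\tfrac13m_{311}+m_{221}+19m_{2111}+\tfrac13m_{111}\big)+\cdots.
\]
One more step shows that the sphere has $24$, $168$, $1656$, $19296$ properly four-coloured rooted triangulations with $2,4,6,8$ faces, in agreement with Tutte. The torus has $24$ and $1584$ with $6$ and $8$ faces.

\medskip

Next consider cubic maps. In positive genus this model is no longer equivalent to the previous one by duality. Give a trivalent vertex of colour $l$ the weight $g_l$, and allow also vertices of degree $1$, with weight $y_l$. Give each face the weight $N$, now a single variable. Give an edge with ends of colours $l,j$ the weight
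\[
C_{lj}=c+\delta_{lj}a_l.
\]
Let $\log\Zc(N)$ be the total weight of all such coloured maps, each map $\m$ taken with the factor $1/|\Aut\m|$. The usual Potts model has $c=1$, $a_l=\nu-1$, $y=0$. Put $\kappa_l=a_lg_l$, $D_l=\partial_{y_l}\otimes1-1\otimes\partial_{y_l}$, and for $r\in\Z$
\[
[r]_{lj}=h_c(N;r,-r)\,(r-\kappa_lD_l)(r-\kappa_jD_j)\,\Zc(N+r)\otimes\Zc(N-r)\Big|_{y=0},
\]
where the two factors are multiplied after differentiation.

\begin{theorem}\label{t2}
Let $\varkappa=\kappa_1\kappa_2\kappa_3\kappa_4$. The partition function of cubic maps satisfies
\begin{equation}\label{cub}
\sum_{r\ {\rm even}}\varkappa^{r^2/2}\,[r]_{12}
=\kappa_1\kappa_2\sum_{r\ {\rm odd}}\varkappa^{(r^2-1)/2}\,[r]_{34}.
\end{equation}
\end{theorem}

Lemma \ref{leaves} expresses the $y$-derivatives through derivatives in $g$, $a$ and $c$. Hence \eqref{cub} is a closed equation for $\Zc|_{y=0}$.

Finally, summing over all maps, put
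\[
\Za(N_0;N)=\exp\Big(\sum_\m\frac{t^{e(\m)}N_0^{f(\m)}}{|\Aut\m|}\,\chi_\m(N,\nu)\Big).
\]
For $r\in\Z$ and $u\in\Z^4$ define
\begin{multline*}
[r;u]=h_t(N_0;r,-r)\prod_{l=1}^4h_{t(\nu-1)}(N_l;u_l,\bar u_l)\\
\times\Za(N_0+r;N+u)\,\Za(N_0-r;N+\bar u).
\end{multline*}

\begin{theorem}\label{t3}
The partition function of all maps satisfies
\begin{multline}\label{all}
\sum_{k\in\Z}\Big([2k;e_{12}+k\one]-[2k;e_1+k\one]\Big)\\
=\sum_{k\in\Z}\Big([2k+1;e_{12}+k\one]-[2k+1;e_{123}+k\one]\Big).
\end{multline}
\end{theorem}

The three equations have the following consequence for enumeration.

\begin{corollary}\label{c}
Each of \eqref{tri}, \eqref{cub}, \eqref{all} yields a recursion, with explicit initial values, for the coefficients of its partition function. For $q\leq4$, the sum of the $q$-state Potts polynomials over the rooted triangulations, the rooted cubic maps, or all rooted maps with $n$ edges and given genus can be computed in time polynomial in $n$, uniformly in the genus. The same holds for the number of properly three-edge-coloured rooted cubic maps.
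\end{corollary}

The planar results of \cite{T,BBM} hold for every $q$. For related loop and height models, topological recursion \cite{BEO} treats one genus at a time, using a number of auxiliary variables that grows with the genus. Closed recursions in all genera were found by Goulden and Jackson \cite{GJ} for uncoloured triangulations, and by Carrell and Chapuy \cite{CC} for all uncoloured maps. Kazarian and Zograf \cite{KZ} treated dessins d'enfants, which are the properly three-coloured triangulations. The closest earlier work is that of Bousquet-M\'elou, Carrance and Louf \cite{BCL}, who gave a polynomial time recursion for $q=2$ on cubic maps. These recursions all come from the KP hierarchy. To our knowledge, the cases $q=3$ and $q=4$ were open, apart from dessins.

Our method is taken from Milanov \cite{M1}, who builds on \cite{G,GM}. He forms a bilinear combination of vertex operators, depending on a parameter $\lambda$, that is invariant under monodromy. Near each singular point he reduces it to the Hirota form of the KdV hierarchy for Kontsevich's tau-function \cite{Ko}, and concludes that it has no poles. The expansion at $\lambda=\infty$ then gives equations of Toda type. We follow these steps under the sign of a matrix integral. The KdV form is attached to each cubic integral in the model, and the remaining poles, which lie at the eigenvalues, cancel in pairs.

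Several other ingredients are known. The auxiliary matrix that separates the colours is due to Kazakov \cite{Ka}. The pairs of poles are governed by the reflections of the star diagram with $q$ rays. This diagram is $D_4$ for $q=3$, affine $D_4$ for $q=4$, and indefinite for $q\geq5$, which is where our argument stops. Its link with the Potts model goes back to Pasquier \cite{P}. Matrix models attached to Dynkin diagrams, and bilinear equations for them in infinitely many couplings, appear in \cite{KMMMP,Ks1,Ks2}. In Gromov--Witten theory the method was extended to orbifold lines in \cite{MST,CM,M2}; like \cite{CM}, we use the weights of the vector representation of type $D$. The proofs below rely only on classical facts about Gaussian matrices.

\section{From Colourings to KdV}

This section contains the proofs of the three theorems. Every coefficient of $t$ in \eqref{tri} and \eqref{all}, and of $g$ in \eqref{cub}, is a polynomial in the other parameters. We may therefore assume that all the $N$'s are non-negative integers, that $\nu>1$, and that $c,a_l>0$. The variables $t,g_l,y_l$ remain formal, and integrals are taken term by term.

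\subsection{Gaussian integrals}
Let $\GUE_n(c)$ be the centred Gaussian measure on Hermitian $n\times n$ matrices with $\E X_{ij}X_{kl}=c\,\delta_{il}\delta_{jk}$. In each of the following formulas the matrices $X,X_l,Y,Y_l$ are independent. Wick's theorem \cite[Chapter 3]{LZ} gives
\begin{equation}\label{wick1}
Z(N)=\E\,e^{g\tr M^3/3},\qquad M=\diag(X_1,\dots,X_4)+Y,\quad t=g^2,
\end{equation}
where $X_l\in\GUE_{N_l}(\nu-1)$ and $Y\in\GUE_{N_1+\dots+N_4}(1)$. Indeed, the Feynman graphs are cubic maps with a matrix index on each face. An edge has weight $\nu$ if its two indices lie in the same block, and weight $1$ otherwise. The dual maps are the coloured triangulations. In the same way,
\begin{equation}\label{wick2}
\Zc(N)=\E\prod_{l=1}^4e^{y_l\tr M_l+g_l\tr M_l^3/3},\qquad M_l=X+Y_l,
\end{equation}
where $X\in\GUE_N(c)$ and $Y_l\in\GUE_N(a_l)$. Since $-\log\det(1-M)=\sum_{d\geq1}\tr M^d/d$, we also have
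\begin{equation}\label{wick3}
\Za(N_0;N)=\E\prod_{l=1}^4\det(1-X-Y_l)^{-N_l},
\end{equation}
where $X\in\GUE_{N_0}(t)$ and $Y_l\in\GUE_{N_0}(t(\nu-1))$. A factor $t$ in a variance means that the matrix is rescaled by $t^{1/2}$.

For an ordered finite set $I$ of indices put
\[
\Delta_I=\Delta(x_I)=\prod_{i<j\in I}(x_j-x_i),\qquad \Pi_I(\lambda)=\prod_{i\in I}(\lambda-x_i).
\]
Let $\varphi$ be a symmetric polynomial in $n$ variables, viewed also as a function of a matrix through its eigenvalues. The formula for the eigenvalue density \cite{Me} reads
\begin{equation}\label{weyl}
\frac1{n!}\int_{\mathbb R^n}\varphi(x)\Delta(x)^2\prod_ie^{-x_i^2/2c}dx_i=\gamma_n\,\E\varphi(X),
\qquad\gamma_n=\prod_{j=0}^{n-1}\sqrt{2\pi c}\;c^j\,j!,
\end{equation}
for $X\in\GUE_n(c)$. By Harish-Chandra \cite{HC}, the Laplacian acts on invariant functions as $\Delta^{-1}\circ\sum_i\partial_{x_i}^2\circ\Delta$. Exponentiating, we get
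\begin{equation}\label{hc}
\E\,\varphi(\diag(x)+Y)=\Delta(x)^{-1}\,\E\big(\Delta(x+\xi)\,\varphi(x+\xi)\big),
\end{equation}
where $Y\in\GUE_n(a)$ and the $\xi_i$ are independent centred Gaussians of variance $a$.

A \emph{splitting} of a set $\mathcal C$ is an ordered pair $(I,J)$ with $\mathcal C=I\sqcup J$.

\begin{lemma}\label{split}
Let $u+v=\varepsilon\in\{0,1\}$ and $|\mathcal C|=2n+\varepsilon$. Let $\varphi$ be a polynomial that is symmetric in each of two groups of $n+u$ and $n+v$ variables. Then
\[
\int\sum_{|I|=n+u}\Delta_I^2\Delta_J^2\,\varphi(x_I;x_J)\,
\frac{\prod_{p\in\mathcal C}e^{-x_p^2/2c}dx_p}{|\mathcal C|!\,\gamma_{n+\varepsilon}\gamma_n}
=h_c(n;u,v)\,\E\,\varphi(X';X''),
\]
where the sum is over splittings, and $X'\in\GUE_{n+u}(c)$, $X''\in\GUE_{n+v}(c)$ are independent. If $n+u$ or $n+v$ is negative, the sum is empty and $h_c(n;u,v)=0$.
\end{lemma}

\begin{proof}
We may assume $u\geq v$, so that $v\leq0$. If $n+v<0$, the factor of $h_c$ with $i=1$, $j=n+1$ vanishes. Otherwise all $\binom{|\mathcal C|}{n+u}$ terms have the same integral. By \eqref{weyl} the left side is $\E\varphi$ times
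\[
\frac{\gamma_{n+u}\gamma_{n+v}}{\gamma_{n+\varepsilon}\gamma_n}
=\prod_{j=1}^{-v}c^u\,\frac{(n+u-j)!}{(n-j)!}=h_c(n;u,v).\qedhere
\]
\end{proof}

If $X$ is a vector of $d$ independent centred Gaussians of variance $c$, and $G$ does not depend on $c$, then differentiating the density gives
\begin{equation}\label{square}
\E\big(|X|^2G\big)=(cd+2c^2\partial_c)\,\E G.
\end{equation}

\begin{lemma}\label{bullet}
In the model \eqref{wick1}, $g\,\E\big(\tr M\,e^{g\tr M^3/3}\big)=Z^\bullet(N)$.
\end{lemma}

\begin{proof}
The diagonal entries of $M$ have variance $\nu$. Integrating by parts in them turns the left side into $t\nu\,\E(\tr M^2e^{g\tr M^3/3})$. For the moment let the entries outside the diagonal blocks have variance $a$. Apply \eqref{square} to the diagonal blocks and to the other entries separately. The insertion of $\tr M^2$ then acts on $Z$ as
\[
\nu\textstyle\sum_lN_l^2+2\nu^2\partial_\nu+a\big((\sum_lN_l)^2-\sum_lN_l^2\big)+2a^2\partial_a.
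\]
A cubic graph with $2n$ vertices has $3n$ edges, so $a\partial_aZ=(3t\partial_t-\nu\partial_\nu)Z$. Now put $a=1$.
\end{proof}

\subsection{The Hirota form of KdV}
Fix $a>0$ and a formal variable $g$, and put $\kappa=ag$. The $x_p$ are independent variables, and $\K$ is the fraction field of $\C[x][[g]]$. For $|I|=n$ let $M=\diag(x_I)+Y$ with $Y\in\GUE_n(a)$, and define
\[
P_I(s)=\E\big(\det(s-M)\,e^{g\tr M^3/3}\big)=K_I\,s^n-K_I'\,s^{n-1}+\cdots.
\]
Thus $K_I=\E\,e^{g\tr M^3/3}$ is a form of Kontsevich's integral, and $K_I'$ is the same integral with $\tr M$ inserted. For empty $I$ we have $K_I=1$ and $K_I'=0$.

Define $\K$-linear functionals on $\K[s]$ by
\[
\langle s^j\rangle_p=\E\big((x_p+\xi)^j\,e^{g(x_p+\xi)^3/3}\big),
\]
where $\xi$ is a centred Gaussian of variance $a$. By \eqref{hc} and Vandermonde's formula,
\begin{equation}\label{det}
\Delta_IP_I(s)=\det\begin{pmatrix}
\langle1\rangle_i&\langle s\rangle_i&\cdots&\langle s^n\rangle_i\\
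1&s&\cdots&s^n\end{pmatrix},
\end{equation}
where the upper line stands for $n$ rows, one for each $i\in I$. In particular $\Delta_IK_I=\det(\langle s^j\rangle_i)_{i\in I,\,0\leq j<n}$, and
\begin{equation}\label{add}
\langle P_I\rangle_p=\Pi_I(x_p)\,K_{I\cup p}\qquad(p\notin I).
\end{equation}

Let $L=s-\kappa s^2-a\,\partial_s$, acting on $\K[s]$. Integration by parts in $\xi$ gives
\begin{equation}\label{eigen}
\langle LP\rangle_p=x_p\langle P\rangle_p.
\end{equation}
The operator $L$ raises degrees by exactly $2$. Hence $\K[s]$ is a free $\K[\lambda]$-module with basis $1,s$, where $\lambda$ acts by $L$. Write $P_I=A_I(L)1+B_I(L)s$ with $A_I,B_I\in\K[\lambda]$. For disjoint $I,J$ with $|I|=S+r$ and $|J|=S-r$, where $S\geq1$ and $r$ are integers, put
\begin{align*}
W_{I,J}(\lambda)&=\kappa^S\big(A_I(\lambda)B_J(\lambda)-B_I(\lambda)A_J(\lambda)\big),\\
V_{I,J}&=r\,K_IK_J-\kappa\,(K_I'K_J-K_IK_J').
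\end{align*}
Both change sign when $I$ and $J$ are exchanged.

We explain the relation with \cite[Section 1]{M1}, although the proofs do not need it. By \eqref{add}, the vertex operator that adds an eigenvalue $\lambda$ produces $A_I(\lambda)\langle1\rangle+B_I(\lambda)\langle s\rangle$. As a function of $\lambda$, the pair $\langle1\rangle,\langle s\rangle$ solves a system of Airy type, and the second solution gives the opposite vertex operator. The antisymmetric combination of the two is a multiple of $W_{I,J}$ by a Wronskian. So the regularity required by the Hirota equations of KdV is here the fact that $W_{I,J}$ is a polynomial.

\begin{lemma}\label{infinity}
$W_{I,J}(\lambda)=(-1)^r\,V_{I,J}\,\lambda^{S-1}+(\text{lower powers of }\lambda)$.
\end{lemma}

\begin{proof}
Put $w=s-1/(2\kappa)$. Passing to the basis $1,w$ does not change $W_{I,J}$, so in this proof $A_I,B_I$ refer to that basis. With $n=|I|$,
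\[
P_I=K_Iw^n-\widetilde K_Iw^{n-1}+\cdots,\qquad \widetilde K_I=K_I'-\frac{n}{2\kappa}K_I.
\]
We have $L=-\kappa w^2+1/(4\kappa)-a\,\partial_w$. By induction, for $\varepsilon\in\{0,1\}$ the polynomial $w^{2j+\varepsilon}-(-L/\kappa)^jw^\varepsilon$ has degree at most $2j+\varepsilon-2$. Put $z=-\lambda/\kappa$. Up to lower powers of $\lambda$ in each entry,
\[
(A_I,B_I)=\begin{cases}(K_Iz^j,\ -\widetilde K_Iz^{j-1}),&n=2j,\\
(-\widetilde K_Iz^j,\ K_Iz^j),&n=2j+1.\end{cases}
\]
The sizes of $I$ and $J$ have the same parity, so
\[
W_{I,J}=(-1)^{S+r}\kappa^Sz^{S-1}\big(\widetilde K_IK_J-K_I\widetilde K_J\big)+\cdots.
\]
The expression in parentheses equals $-V_{I,J}/\kappa$.
\end{proof}

At an eigenvalue, the form $W$ moves that eigenvalue from one factor to the other.

\begin{lemma}\label{local}
We have
\[
W_{I,J}(x_p)=\begin{cases}
-\kappa^{1-r}\,\Pi_J(x_p)\,K_{I\setminus p}\,K_{J\cup p},&p\in I,\\
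\phantom{-}\kappa^{1+r}\,\Pi_I(x_p)\,K_{I\cup p}\,K_{J\setminus p},&p\in J.\end{cases}
\]
\end{lemma}

\begin{proof}
By antisymmetry it suffices to take $p\in I$. Order $I$ so that $p$ comes first, and let $n=|I|$. In \eqref{det} replace $1,s,\dots,s^n$ by
\[
1,\quad s,\quad (L-x_p)s^j\qquad(0\leq j\leq n-2).
\]
This triangular change of columns multiplies the determinant by $(-\kappa)^{n-1}$. By \eqref{eigen}, row $i$ now ends with the entries $(x_i-x_p)\langle s^j\rangle_i$. In particular row $p$ is $(\langle1\rangle_p,\langle s\rangle_p,0,\dots,0)$. Modulo $(L-x_p)\K[s]$, the last row is $(1,s,0,\dots,0)$. Moving it to the second place gives the sign $(-1)^{n-1}$ and a block triangular matrix. Since $\Delta_I=\Delta_{I\setminus p}\prod_{i\in I\setminus p}(x_i-x_p)$, we obtain
\[
P_I\equiv\kappa^{1-n}K_{I\setminus p}\,\big(\langle1\rangle_p\,s-\langle s\rangle_p\big)
\pmod{(L-x_p)\K[s]}.
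\]
This says that $(A_I,B_I)(x_p)=\kappa^{1-n}K_{I\setminus p}\,(-\langle s\rangle_p,\langle1\rangle_p)$. Therefore
\[
W_{I,J}(x_p)=-\kappa^{S+1-n}K_{I\setminus p}\big(A_J(x_p)\langle1\rangle_p+B_J(x_p)\langle s\rangle_p\big).
\]
The last factor is $\langle P_J\rangle_p$ by \eqref{eigen}, and \eqref{add} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
Use the previous subsection with $a=1$, so that $\kappa=g$. Let $\mathcal C$ be the disjoint union of sets $\mathcal C_1,\dots,\mathcal C_4$ of sizes
\begin{equation}\label{sizes}
2N_1+1,\qquad 2N_2+1,\qquad 2N_3,\qquad 2N_4.
\end{equation}
For disjoint $I,J\subset\mathcal C$ put
\[
I_l=I\cap\mathcal C_l,\qquad \mu(I)=\prod_l\Delta_{I_l}^2,\qquad \rho_l=\Pi_{I_l}/\Pi_{J_l}.
\]
A splitting of $\mathcal C$ has \emph{type} $u\in\Z^4$ if $|I_l|=N_l+u_l$ for all $l$. Then $|J_l|=N_l+\bar u_l$, $S=1+\sum_lN_l$ and $r=\sum_lu_l-1$. Consider the rational function
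\[
\Omega(\lambda)=\sum_{(I,J)}\mu(I)\mu(J)\,T_{I,J}(\lambda),
\]
where the sum is over the splittings of the following types, with $k\in\Z$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l}
\text{type}&r&\qquad T_{I,J}\\\hline
k\one&4k-1&-g^{8k^2-4k}\,W_{I,J}/(\Pi_{J_1}\Pi_{J_2}\Pi_{I_3}\Pi_{I_4})\\
e_1+k\one&4k&\phantom{-}g^{8k^2}\,K_IK_J\,\rho_2/\rho_1\\
e_2+k\one&4k&\phantom{-}g^{8k^2}\,K_IK_J\,\rho_1/\rho_2\\
e_{12}+k\one&4k+1&\phantom{-}g^{8k^2+4k}\,W_{I,J}/(\Pi_{I_1}\Pi_{I_2}\Pi_{J_3}\Pi_{J_4})\\
e_{123}+k\one&4k+2&-g^{8k^2+8k+2}\,K_IK_J\,\rho_4/\rho_3\\
e_{124}+k\one&4k+2&-g^{8k^2+8k+2}\,K_IK_J\,\rho_3/\rho_4
\end{array}
\]

We first show that $\Omega$ has no poles. Each term has at most simple poles, at the points $x_p$. The table is symmetric under $1\leftrightarrow2$ and under $3\leftrightarrow4$, so we may assume $p\in\mathcal C_l$ with $l=1$ or $l=3$. The terms whose denominator vanishes at $x_p$ fall into pairs $(I,J\cup p)$, $(I\cup p,J)$, where now $(I,J)$ is a splitting of $\mathcal C\setminus p$. We have $\mu(I\cup p)=\mu(I)\Pi_{I_l}(x_p)^2$, and likewise for $J$.

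The next table lists all pairs and the residue of the first term in each. The factor $\mu(I)\mu(J)\Pi_{I_l}\Pi_{J_l}$ is omitted. All $\Pi$'s and $\rho$'s refer to $(I,J)$ and are evaluated at $x_p$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|l}
l&\text{type of }(I,J\cup p)&\text{type of }(I\cup p,J)&\quad\text{first residue}\\\hline
1&k\one&e_1+k\one&-g^{8k^2}K_{I\cup p}K_J\,\rho_2\\
1&e_2+k\one&e_{12}+k\one&\phantom{-}g^{8k^2}K_IK_{J\cup p}/\rho_2\\
3&e_{12}+k\one&e_{123}+k\one&\phantom{-}g^{8k^2+8k+2}K_{I\cup p}K_J\,\rho_4\\
3&e_{124}+k\one&(k+1)\one&-g^{8k^2+8k+2}K_IK_{J\cup p}/\rho_4
\end{array}
\]
In each line the second residue is the negative of the first. In line 1, by Lemma \ref{local}, the two residues are $\mu(I)\mu(J)$ times
\[
-\Pi_{J_1}^2\,g^{8k^2-4k}\,\frac{g^{4k}\,\Pi_I\,K_{I\cup p}K_J}{\Pi_{J_1}\Pi_{J_2}\Pi_{I_3}\Pi_{I_4}}
\qquad\text{and}\qquad
\Pi_{I_1}^2\,g^{8k^2}K_{I\cup p}K_J\,\frac{\rho_2\,\Pi_{J_1}}{\Pi_{I_1}},
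\]
and these cancel because $\Pi_I=\prod_l\Pi_{I_l}$. Lines 2, 3 and 4 are computed in the same way from the following values of $W$ at $x_p$, again given by Lemma \ref{local}:
\[
-g^{-4k}\,\Pi_JK_IK_{J\cup p},\qquad g^{4k+2}\,\Pi_IK_{I\cup p}K_J,\qquad -g^{-4k-2}\,\Pi_JK_IK_{J\cup p}.
\]
Hence $\Omega$ is a polynomial in $\lambda$.

Now expand at $\lambda=\infty$. Each ratio of $\rho$'s in the definition of $T_{I,J}$ is $\lambda^{-2}+O(\lambda^{-3})$. Both denominators under $W_{I,J}$ have degree $S+1$, and in these terms $r$ is odd. By Lemma \ref{infinity} the two quotients are $-V_{I,J}\lambda^{-2}+O(\lambda^{-3})$. The coefficient of $\lambda^{-2}$ in the polynomial $\Omega$ must vanish. Exchanging $I$ and $J$ replaces $u$ by $\bar u$, that is,
\[
k\one\mapsto e_{12}-k\one,\qquad e_2+k\one\mapsto e_1-k\one,\qquad e_{124}+k\one\mapsto e_{123}-(k+1)\one.
\]
So the six families give three contributions, each twice. Write $\{\varphi\}_u$ for the sum of $\mu(I)\mu(J)\varphi$ over the splittings of type $u$. We have proved
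\begin{multline*}
\sum_kg^{8k^2+4k}\{V_{I,J}\}_{e_{12}+k\one}\\
=\sum_kg^{8k^2}\{K_IK_J\}_{e_1+k\one}-\sum_kg^{8k^2+8k+2}\{K_IK_J\}_{e_{123}+k\one}.
\end{multline*}

This is an identity in $\C[x][[g]]$. Integrate it by applying Lemma \ref{split}, with $c=\nu-1$, to each $\mathcal C_l$. By \eqref{wick1} and the unitary invariance of $Y$, the sum $\{K_IK_J\}_u$ becomes $[u]$. By Lemma \ref{bullet}, the sum $\{V_{I,J}\}_u$ becomes $r[u]-[u]'$. The result is \eqref{tri}.\qed

\subsection{Proof of Theorem \ref{t2}}
Let $K^l,W^l,V^l$ be the objects of subsection 2.2 for the parameters $a_l,g_l$. It suffices to treat $N\geq1$. Let $|\mathcal C|=2N$, and for a splitting write $|I|=N+r$. Put $K^{12}_I=K^1_IK^2_I$, $K^{34}_I=K^3_IK^4_I$, and
\[
\Omega(\lambda)=\sum_{r\ {\rm even}}\omega_r\Delta_I^2\Delta_J^2\,W^1_{I,J}W^2_{I,J}\,K^{34}_IK^{34}_J
+\sum_{r\ {\rm odd}}\omega_r\Delta_I^2\Delta_J^2\,W^3_{I,J}W^4_{I,J}\,K^{12}_IK^{12}_J.
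\]
The sums are over the splittings with $r$ of the given parity, and
\[
\omega_r=\varkappa^{r^2/2}\quad(r\text{ even}),\qquad
\omega_r=-\kappa_1\kappa_2\,\varkappa^{(r^2-1)/2}\quad(r\text{ odd}).
\]

We claim that $\Omega(x_p)=0$ for every $p\in\mathcal C$. Let $(I,J)$ be a splitting of $\mathcal C\setminus p$ with $|I\cup p|=N+r$. If $r$ is even, Lemma \ref{local} shows that the terms $(I\cup p,J)$ and $(I,J\cup p)$ together contribute
\[
\big(\omega_r(\kappa_1\kappa_2)^{1-r}+\omega_{r-1}(\kappa_3\kappa_4)^r\big)\,
\Delta_{I\cup p}^2\Delta_{J\cup p}^2\,K^{12}_IK^{12}_{J\cup p}K^{34}_{I\cup p}K^{34}_J.
\]
The first factor is zero, since $\omega_{r-1}=-\kappa_1\kappa_2\,\varkappa^{-r}\omega_r$. If $r$ is odd, they contribute
\[
\big(\omega_r(\kappa_3\kappa_4)^{1-r}+\omega_{r-1}(\kappa_1\kappa_2)^r\big)\,
\Delta_{I\cup p}^2\Delta_{J\cup p}^2\,K^{34}_IK^{34}_{J\cup p}K^{12}_{I\cup p}K^{12}_J.
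\]
This is zero too, since now $\omega_r=-\kappa_1\kappa_2\,\varkappa^{r-1}\omega_{r-1}$.

By Lemma \ref{infinity}, $\Omega$ is a polynomial of degree at most $2N-2$. It has $2N$ zeros, so it vanishes. Its coefficient of $\lambda^{2N-2}$ is obtained by replacing every $W^l$ by $V^l$. Integrate this coefficient using Lemma \ref{split}. In \eqref{wick2} the $M_l$ are independent given $X$. Thus $\E\prod_lK^l=\Zc|_{y=0}$, and replacing $K^l$ by $(K^l)'$ amounts to applying $\partial_{y_l}$. The terms with a given $r$ therefore integrate to $\omega_r[r]_{12}$ or $\omega_r[r]_{34}$, which gives \eqref{cub}.\qed

\subsection{Proof of Theorem \ref{t3}}
We first rewrite \eqref{wick3}. Let $X$ be a matrix of size $n$, and let $Y\in\GUE_n(a)$, $Y'\in\GUE_{n'}(a)$. Then
\begin{equation}\label{dual}
\E\det(1-X-Y)^{-n'}=\E\det(1-X\otimes1-1\otimes Y')^{-1}.
\end{equation}
Indeed, write both determinants as averages over a standard complex Gaussian $n\times n'$ matrix $\Phi$, and average over $Y$ or $Y'$ first. Since $\tr(\Phi\Phi^*)^2=\tr(\Phi^*\Phi)^2$, both sides become $\E\exp\big(\tr X\Phi\Phi^*+\frac a2\tr(\Phi\Phi^*)^2\big)$. Consequently
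\begin{equation}\label{quiver}
\Za(N_0;N)=\E\prod_{l=1}^4\prod_{i,j}(1-x_i-\eta_{l,j})^{-1},
\end{equation}
where the $x_i$ and the $\eta_{l,j}$ are the eigenvalues of independent matrices from $\GUE_{N_0}(t)$ and $\GUE_{N_l}(t(\nu-1))$.

Let $\mathcal C$ be the disjoint union of sets $\mathcal C_1,\dots,\mathcal C_4$ of sizes \eqref{sizes} and a set $\mathcal C_0$ of size $2N_0$. Define $I_l$, $\rho_l$ for $0\leq l\leq4$, and the type $(u_0;u)$, as in subsection 2.3. Put
\[
\mu(I)=\prod_{l=0}^4\Delta_{I_l}^2\ \prod_{l=1}^4\ \prod_{i\in I_0,\,j\in I_l}(x_j-x_i)^{-1},
\]
and let $\theta_0=\rho_0^2/(\rho_1\rho_2\rho_3\rho_4)$ and $\theta_l=\rho_l^2/\rho_0$ for $l\geq1$. If $p\in\mathcal C_l$ and $(I,J)$ is a splitting of $\mathcal C\setminus p$, then
\begin{equation}\label{reflect}
\mu(I\cup p)\,\mu(J)=\theta_l(x_p)\,\mu(I)\,\mu(J\cup p).
\end{equation}
For $l=0$ no sign appears, because the sum of the sizes \eqref{sizes} is even.

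Let $\Omega(\lambda)=\sum\mu(I)\mu(J)R_{I,J}(\lambda)$. The sum is over the splittings whose type, modulo integer multiples of $(2;\one)$, occurs in the table
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c||c|c}
\text{type}&R&\text{type}&R\\\hline
(0;0)&\rho_1\rho_2/\rho_0&(1;e_{12})&-\rho_3\rho_4/\rho_0\\
(0;e_1)&-\rho_2/\rho_1&(1;e_{123})&\rho_4/\rho_3\\
(0;e_2)&-\rho_1/\rho_2&(1;e_{124})&\rho_3/\rho_4\\
(0;e_{12})&\rho_0/(\rho_1\rho_2)&(1;\one)&-\rho_0/(\rho_3\rho_4)
\end{array}
\]
If $R$ has $\rho_l$ in the numerator, then raising the $l$-th entry of its type by $1$ leads to the entry $-R/\theta_l$ of the table. Every entry with $\rho_l$ in the denominator arises once in this way. So the terms with a pole at $x_p$, $p\in\mathcal C_l$, form pairs $(I,J\cup p)$, $(I\cup p,J)$. Their residues are
\[
\mu(I)\mu(J\cup p)\,R(x_p)\qquad\text{and}\qquad-\mu(I\cup p)\mu(J)\,(R/\theta_l)(x_p),
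\]
with the $\rho$'s taken for $(I,J)$. These cancel by \eqref{reflect}, so $\Omega$ is a polynomial.

We have $\deg\rho_0=2u_0$ and $\deg\rho_l=u_l-\bar u_l$. Hence every $R_{I,J}$ equals $\pm\lambda^{-2}+O(\lambda^{-3})$, with the sign shown in the table, and so $\sum\pm\mu(I)\mu(J)=0$. Exchanging $I$ and $J$ identifies the first line of each half of the table with the fourth, and the second with the third. Substitute $x_j=1-\eta_j$ for $j\notin\mathcal C_0$, expand in powers of $x_i$ and $\eta_j$, and apply Lemma \ref{split} to the five sets $\mathcal C_l$. By \eqref{quiver}, the splittings of type $(u_0;u)$ give $[u_0;u]$. After division by $2$ we obtain \eqref{all}.\qed

\section{From Hirota Equations to Recursions}

It remains to deduce Corollary \ref{c}.

\subsection{Triangulations and all maps}
Let $\delta_l$ be the forward difference in $N_l$.

\begin{lemma}\label{difference}
A symmetric polynomial $\varphi(N_1,\dots,N_4)$ is determined by $\delta_1\delta_2\varphi$ and $\varphi(N_1,0,0,0)$.
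\end{lemma}

\begin{proof}
Expand $\varphi$ in the basis $\prod_l\binom{N_l}{j_l}$. The operator $\delta_l$ lowers $j_l$ by one, so $\delta_1\delta_2\varphi$ gives the coefficients with $j_1,j_2\geq1$. The restriction gives those with $j_2=j_3=j_4=0$. The others follow by symmetry.
\end{proof}

Write $Z=\sum_nZ_nt^n$, so that $Z_0=1$. In \eqref{tri} the terms $[e_{12}]$ and $[e_1]$ have $H_u=1$. Every other term carries a positive power of $t$, either explicitly or through $Z^\bullet$. For $n\geq1$ the coefficient of $t^n$ therefore reads
\begin{equation}\label{rec}
\delta_1\delta_2Z_n=Q_n,
\end{equation}
where $Q_n$ is an explicit bilinear expression in $Z_0,\dots,Z_{n-1}$.

Let $z_n(x)$ be the coefficient of $t^n$ in the model with one colour, vertex weight $x$ and $\nu=1$. From the definition of $Z$,
\[
Z_n(x,0,0,0)=\nu^{3n}z_n(x),\qquad Z_n(N)|_{\nu=1}=z_n(N_1+\dots+N_4).
\]
Thus \eqref{rec} at $\nu=1$ gives the second difference of $z_n$. By \eqref{wick1},
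\[
z_n(0)=0,\qquad z_n(1)=\frac{(6n-1)!!}{9^n\,(2n)!}.
\]
This determines $z_n$, and then Lemma \ref{difference} determines $Z_n$.

The same argument applies to $\Za$. The term $[r;u]$ is divisible by $t^{r^2}$, so \eqref{all} also has the form \eqref{rec}. The factor $\nu^{3n}$ is replaced by $\nu^n$. By \eqref{dual} with $X=0$ and $n'=1$, the initial values are
\[
z_n(0)=0,\qquad z_n(1)=(2n-1)!!\binom{N_0+2n-1}{2n}.
\]

\subsection{Cubic maps}
Introduce the operators
\[
\mathcal S_j=(c+a_j)N^2+2c^2\partial_c-2a_j^2\partial_{a_j}+6a_jg_j\partial_{g_j},
\qquad\mathcal P_l=\sum_{j=1}^4C_{lj}\,g_j\,\mathcal S_j.
\]

\begin{lemma}\label{leaves}
At $y=0$, and for $l\neq j$,
\[
\partial_{y_l}\Zc=\mathcal P_l\Zc,\qquad
\partial_{y_l}\partial_{y_j}\Zc=\big(cN+(\mathcal P_l+2c\kappa_j)\mathcal P_j\big)\Zc.
\]
\end{lemma}

\begin{proof}
In \eqref{wick2} write $\tr M_j^2=\tr X^2-\tr Y_j^2+2\tr(Y_jM_j)$. The insertions of the first two terms are given by \eqref{square}. Integration by parts in $Y_j$ shows that the insertion of $\tr(Y_jM_j)$ acts as $a_j(N^2+3g_j\partial_{g_j}+y_j\partial_{y_j})$. So the insertion of $\tr M_j^2$ acts as $\mathcal S_j+2a_jy_j\partial_{y_j}$. Integration by parts in the diagonal entries of $X$ and $Y_l$ now gives
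\[
\partial_{y_l}\Zc=\sum_jC_{lj}\big(Ny_j+g_j\mathcal S_j+2\kappa_jy_j\partial_{y_j}\big)\Zc.
\]
Setting $y=0$ gives the first formula. Differentiating in $y_j$ before doing so gives the second.
\end{proof}

Let $\Zc_n$ be the part of $\Zc|_{y=0}$ of total degree $n$ in the $g_l$. Divide \eqref{cub} by $\kappa_1\kappa_2$ and substitute Lemma \ref{leaves}. Each $\mathcal P_l$ and each $\kappa_l$ raises the degree by one. Up to terms that contain such a factor, the left side is $2cN\Zc(N)^2$ and the right side is $2cN\Zc(N+1)\Zc(N-1)$. Hence, for $n\geq1$,
\begin{equation}\label{rec2}
2cN\big(\Zc_n(N+1)-2\Zc_n(N)+\Zc_n(N-1)\big)=Q_n^{\rm cub},
\end{equation}
where $Q_n^{\rm cub}$ is an explicit bilinear expression in $\Zc_0,\dots,\Zc_{n-1}$. This determines the polynomial $\Zc_n$ from
\[
\Zc_n(0)=0,\qquad \Zc_n(1)=\frac1{3^nn!}\,\E\Big(\sum_lg_l(\xi_0+\xi_l)^3\Big)^n,
\]
where $\xi_0,\dots,\xi_4$ are independent centred Gaussians of variances $c,a_1,\dots,a_4$.

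\subsection{Proof of Corollary \ref{c}}
The recursions were given above, and we now bound their cost. In each model the $n$-th coefficient is a polynomial of degree $O(n)$ in at most ten variables, so it has polynomially many terms. By Wick's theorem its coefficients are integers of size $n^{O(n)}$ divided by a common denominator of size $n^{O(n)}$.

Only $O(\sqrt n)$ values of $k$ or $r$ contribute to \eqref{rec} or \eqref{rec2}, and their factors $h$ have degree $O(n)$. One step thus takes polynomially many sums, products, shifts and derivatives of such polynomials, and changes between the monomial and binomial bases. In the cubic case it also takes an exact division by $2cN$, and the value $\Zc_n(1)$ is found by expanding a polynomial of degree $4n$ in nine variables. All numbers involved have polynomially many digits. The same holds for the logarithm of the series up to order $n$. By Euler's formula, the maps of a given genus then correspond to the terms of a given degree in the $N$'s. For $q<4$, set $N_l=0$ or $g_l=0$ for $l>q$.

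For edge colourings, identify the four colours with the group $(\Z/2)^2$, and put $c=-1$, $a_l=4$, $g_l=g/4$. Then $C_{lj}=\sum_{\psi\neq1}\psi(l+j)$, summed over the three non-trivial characters. The sum over vertex colourings keeps exactly those assignments of non-trivial characters to the edges whose product at each vertex is trivial. At a trivalent vertex this means that the three characters are distinct. Hence this specialization of $\log\Zc|_{y=0}$ counts properly three-edge-coloured cubic maps, with weight $g$ per vertex.\qed

\end{document}
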